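# Electron Fractionalization on Every Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gapped spin liquid is constructed, with proofs, for electrons at half filling on an arbitrary periodic lattice in two or more dimensions. The square and triangular lattices, with one electron per unit cell, are included. The Hamiltonian has finite range and respects spin rotations, time reversal and the full space group. Its low energy spectrum is found exactly and consists of deconfined spinons, holons and doublons. The gap, the topological degeneracy and spin-charge separation survive weak perturbations, such as electron hopping. The interactions involve many sites, so this is an existence theorem and not a model of a material.

## I. Spin liquids made of electrons

The resonating valence bond (RVB) liquid was proposed by Anderson [1] as a ground state for spins 1/2 on the triangular lattice. Kivelson, Rokhsar and Sethna [2] argued that it would separate the spin of an electron from its charge, as the solitons of polyacetylene do. In his review, Kivelson [3] concluded that this can happen in more than one dimension with time reversal intact. His evidence was the liquid phase found by Moessner and Sondhi [4] in a quantum dimer model [5]. As he noted, that model is built from valence bonds and contains no individual electrons.

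The dimer side of the problem is now in good order. The kagome dimer liquid is exactly solvable [6], and Xu [7] has recently proved a gap, stability and $Z_2$ topological order for triangular lattice dimers.

Once spin rotation symmetry is imposed, every construction I know of gives something up. Raman, Moessner and Sondhi [8] reach dimer models by a controlled expansion on decorated lattices. RVB parent Hamiltonians exist on simple lattices [9], but I know of no proof that they are gapped. The solvable models of Wang and of Yao and Lee [10] have an even number of spins per cell, and decorated toric codes [11] are not made of spins 1/2. The RVB states of Ref. [12] arise on doping special lattices.

There are two obstacles. Different valence bond patterns are not orthogonal. And with one electron per cell, no fixed grouping of sites into singlet clusters is translationally invariant. I will overcome both by using clusters which are exactly distinguishable, and whose positions themselves resonate.

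Let $\Lambda$ be any periodic lattice in $d\ge2$ dimensions, with one orbital per site, on a torus of $L^d$ cells and $N$ sites. A *defect* is an empty site (holon), a doubly occupied site (doublon), or a site carrying a free spin 1/2 (spinon). Throughout, $C$ and $c$ are positive constants independent of $L$, and operators are even in the fermions.

**Theorem.** *Fix $0<\Delta,U<1/4$. There are a length $R$ and a finite range, charge conserving interaction, both independent of $L$, such that the Hamiltonian $H$ is invariant under spin rotations, time reversal and the space group, and for all large $L$ has the following properties.*

- **a)** *Place $N_s$ spinons and $N_c$ holons or doublons anywhere, with $N_s+N_c\equiv N \pmod 2$ and at most two defects in any ball of radius $R$. For each such arrangement, and each state of the spinon spins, there are $2^d$ eigenstates of energy*
$$E=\Delta N_s+UN_c . \tag{1}$$
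*In these states all other sites are singly occupied and form a singlet. Every state orthogonal to all of them has energy at least $1/2$.*

- **b)** *For even $N$ there are therefore $2^d$ singlet ground states, with projector $P$ and gap $\gamma=2\min(\Delta,U)$. If $A$ is supported in a ball of radius $cL$, then $\|PAP-\bar AP\|\le Ce^{-cL}\|A\|$, where $\bar A=2^{-d}\,{\rm tr}\,PA$. Connected correlations of local operators decay exponentially. In particular, no symmetry is broken.*

- **c)** *Let $N$ be even, and let $\Phi=\sum_x\phi_x$ be any perturbation of a given finite range, with $\|\phi_x\|\le1$. For $|\lambda|$ below a threshold independent of $L$, the lowest $2^d$ levels of $H+\lambda\Phi$ lie below a gap of at least $\gamma/2$, and their splitting vanishes faster than any power of $1/L$. Dressed defects can still be separated at bounded cost in energy. They keep their spin and charge if $\Phi$ conserves these.*

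By Eq. (1), the cheapest state with one extra electron is a doublon and a spinon at any separation. There is no bound polaron, as there is in polyacetylene [3]. Since $H$ will conserve every occupation number $n_x$, it also defines a pure spin 1/2 model. With an odd number of spins per cell, the Lieb-Schultz-Mattis-Oshikawa-Hastings theorem [13] excludes a unique gapped ground state. The result above shows that a gap with no broken symmetry is nevertheless possible on every such lattice.

Several tools are borrowed: Klein's maximal spin projectors [14], the storage of information in singlets [10], the Ising gauge description of valence bonds [15], the relation between Rokhsar-Kivelson Hamiltonians and Markov chains [5,16], and path coupling [17]. The markers below are in the spirit of those used in symbolic dynamics [18]. The stability proof follows the strategy of Ref. [19], from which one result is quoted.

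## II. Singlet patterns that can be told apart

A *marker* $m=(g,a)$ is an element $g$ of the space group together with a label $a\in\{1,\dots,q\}$. Its position is $g(0)$, and $g$ also gives it a frame of reference. The parameters are
$$q=(20K)^d,\qquad R=Kr,\qquad \ell=100R .$$
The integer $K$ depends only on $\Lambda$ and is fixed in Sec. III. The length $r$ is then taken large.

### A. The core of a marker

Choose $s$ so that every ball of radius $s$ contains at least $q+4$ sites. Next choose disjoint sets $W_1,\dots,W_q$, the *keys*, each made of $d+1$ pairs of sites. Require that in their union all distances be different, and that no $d+1$ points lie in a hyperplane. The sites can be chosen one at a time, since finitely many spheres and hyperplanes never cover a lattice. Let all keys lie within distance $k$ of the origin, and put $\rho=k+10s$.

The *head* of the marker $(1,a)$ is the set of sites within $\rho$ of the origin. It consists of the key $W_a$ and a remainder, the *sea*. Outside the head, reserve three groups of *auxiliary* sites, all more than $2s$ apart:

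- a *compensator*, with as many sites as the sea;
- $q$ *ports*, one for each label;
- a *register*, with enough orthonormal real singlet states $|u\rangle$ to record $q$ bits and the locations of up to two sites within distance $R$.

Four spins have two singlets, so the register needs only $O(\log r)$ sites. For large $r$, the head and the auxiliary sites therefore fit within $r/4$ of the origin. They form the *core*, which has an even number of sites. The core of $(g,a)$ is its image under $g$.

### B. Configurations and their wave functions

Two markers *conflict* if they are closer than $r$, or if they have the same label and are within $6R$. Consider a set $X$ of markers and an arrangement $D$ of defects obeying three rules.

- **R1.** No two markers conflict, and none is within $r$ of a defect.
- **R2.** Every open ball of radius $R$ contains a marker.
- **R3.** No ball of radius $R$ contains more than two defects.

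The *owner* of a site is the marker of lowest label at distance less than $R$ from it. The *cell* of $m$ consists of the sites it owns which are neither defects nor in a core. Markers within $3R$ of each other are joined by a *link*. By R1, the neighbors of a marker all have different labels. Each link $e$ carries a bit $\sigma_e$, subject to a Gauss law:

- **R4.** For each marker $m$, the number $|{\rm cell}(m)|+\sum_{e\ni m}\sigma_e$ is even.

A *configuration* is a triple $\omega=(X,\sigma,D)$ obeying R1–R4. Its wave function $|\omega\rangle$ is a product of the following *blocks*.

1. Each sea and its compensator separately have maximal spin, and together form a singlet.
2. Each pair in a key is a singlet.
3. Each register is in the state $|u\rangle$ that records the bits on the links of its marker, indexed by the neighbor's label, and the spinon sites that the marker owns.
4. If $\sigma_e=1$, the two ports belonging to $e$ form a singlet, oriented from the lower label to the higher.
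5. The cell and the unused ports of a marker, an even number of sites by R4, are divided into singlets by repeatedly pairing the two closest remaining sites.
6. Each defect is a block by itself. The spin of a spinon is arbitrary.

Ties and signs are settled by a fixed convention in the frame of the marker, so the space group permutes these states. I will call the pairs $(m,u)$ and the occupation numbers the *data* of $\omega$. Every block and every rule has diameter less than $\ell/10$, and the block containing a site is determined by the data within $\ell/10$ of it.

### C. Reading the data

The *test* $\Pi_{m,u}$ is the projector which requires the core of $m$ to be singly occupied, its sea to have maximal spin, its key pairs to be singlets, and its register to be in the state $|u\rangle$. Different tests need not commute. Nevertheless,
$$\Pi_{m,u}|\omega\rangle=\begin{cases}|\omega\rangle&\text{if }(m,u)\text{ belongs to the data of }\omega,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$
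The first line is immediate. For the second, suppose that the test of $m=(g,a)$, at position $y$, does not annihilate $|\omega\rangle$.

I claim first that some $m'\in X$ lies within $6s$ of $y$. Suppose not. At most one head of $X$ meets the ball of radius $\rho$ about $y$. Go a distance $\rho-3s$ from $y$, directly away from that head if there is one, to a point $p$. The ball of radius $3s$ about $p$ then lies in the sea of $m$ and meets no head of $X$.

The ball of radius $s$ about $p$ contains at most one auxiliary site and two defects, and so at least $q+1$ cell sites. Distinct owners of these sites have distinct labels, so two of the sites share an owner. By the pairing rule, one of these two has a partner within $2s$. The sea of $m$ thus contains a complete singlet and cannot have maximal spin, a contradiction.

Write $m'=(g',a')$. The key $gW_a$ lies inside the head of $m'$. None of its pairs can lie wholly in the sea of $m'$, where the wave function is symmetric. Hence $g'^{-1}g$ maps at least $d+1\ge3$ points of $W_a$ into $W_{a'}$. Because all distances are different, it preserves each pair of these points, and so fixes each point. The points are affinely independent, so $g=g'$ and $a=a'$. Orthogonality of the register states completes the proof of Eq. (2).

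The states $|\omega\rangle$ are therefore exactly orthogonal. Their span, including the spinon spins, will be called $\mathcal V$.

A *patch* of $\omega$ on a region $B$ is the product of those blocks of $\omega$ which meet $B$ with an arbitrary state of the other sites. The proof used only blocks meeting the core of $m$. So Eq. (2) also holds for patches, whenever that core lies in $B$.

## III. A resonating liquid of markers

In this section $D$ is fixed, with $|D|\equiv N \pmod 2$, and the problem is classical.

### A. The gap of the marker gas

Here $c$ and $C$ depend only on $\Lambda$, unless otherwise stated. A marker conflicts with at most $C_1qr^d$ others. Put $z=1/(8C_1qr^d)$. Give every possible marker a birth clock of rate $z$ and a death clock of rate 1. When a clock rings, carry out the move if R1 and R2 permit it. This chain is reversible with weights $z^{|X|}$. I will show that its gap is at least $1/2$.

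*There is always room for births.* Suppose that $X$ obeys R1, that $m$ is any further marker, and that a ball of radius $R/4$ holds at most $3^d+1$ members of $X$. In the concentric ball of radius $R/8$ there are at least $cR^d$ choices of $g$. At most $Cr^d$ of them are too close to $X$, to $m$ or to a defect. At most $(13K)^d+1<q/2$ labels are excluded at any position, by a packing bound. So for large $K$, at least $cqR^d$ markers can be born in the ball without conflicting with $m$. Their total birth rate is at least $cK^d$. In particular, any maximal set obeying R1 obeys R2.

*The chain is connected.* To go from $X$ to $X'$, take each missing $m\in X'$ in turn. Add markers within $9R$ of $m$, avoiding conflict with $m$, until no more can be added. Every ball of radius $R/4$ in this region then holds more than $3^d+1$ markers, and at most $3^d+1$ of them conflict with $m$. All markers conflicting with $m$ can thus be removed without violating R2, and $m$ can be inserted. No member of $X'$ is ever removed. At the end, delete everything outside $X'$. The number of moves is at most a constant, depending on $K$ and $r$, times $|X\triangle X'|$.

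*Few markers are indispensable.* Call a marker *critical* if it is alone in some open ball of radius $R$. It is then the apex of a cone of half-angle $60^\circ$ and length $R/2$ containing no other marker. Fix a finite set of directions that comes within $30^\circ$ of every direction. Each critical marker has an empty cone of half-angle $30^\circ$ about one of these.

Attach to the marker a cylinder of radius $r/4$ and length $R/4$ along that direction. Two cylinders with the same direction cannot meet. If they did, the two markers would have transverse separation less than $r/2$ and total separation at least $r$, so one would lie in the cone of the other. Comparing volumes, at most $CK^{d-1}$ critical markers lie within $2R$ of any point.

*The chain contracts.* For each $m$, fix $M$ balls of radius $R/4$ such that every ball of radius $R$ containing $m$ contains one of them. Here $M$ depends only on $d$. Let $N_j(X)$ count the markers in the $j$th ball. Give the move between $X$ and $X+m$ the length
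$$w(X,m)=1+\frac1{16M}\sum_{j=1}^M\max\{2-N_j(X),0\},$$
which lies between 1 and $9/8$. Let ${\rm dist}$ be the resulting path metric. Run $X$ and $X+m$ with the same clocks. The rate of change of their expected distance has these contributions.

1. The death of $m$ merges the two copies and contributes $-w$. Its birth can only help.
2. Births that conflict with $m$ occur in one copy only, and contribute at most $\frac18\cdot\frac98$.
3. Deaths in both copies raise each term of the sum at rate at most 2, and contribute at most $\frac18$.
4. A death in one copy only involves a critical marker of $X$, alone in a ball that contains $m$. Such deaths contribute at most $CK^{d-1}$, and they occur only if some $N_j\le1$.
5. Births in both copies never raise $w$. If some $N_j\le1$, they contribute at most $-cK^d/(16M)$.

Fix $K$ so large that the fifth contribution outweighs the fourth. The total is then at most $-w+17/64\le-w/2$. Adding along a shortest path gives, for any two initial states,
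$$\mathbb E\,{\rm dist}(X_t,X'_t)\le e^{-t/2}\,{\rm dist}(X_0,X'_0).\tag{3}$$
The Lipschitz constant of any function thus decays at least as fast as $e^{-t/2}$. Applied to a nonconstant eigenfunction, this shows that the gap is at least $1/2$.

### B. The gauge field

Send each point of space to a nearest marker. Points within $R$ of each other go to equal or linked markers. So every curve is shadowed by a path of links whose vertices stay within $R$ of it. The graph of links is therefore connected. The cells contain an even number of sites in all, so R4 has $\mathcal N(X)=2^{\#{\rm links}-|X|+1}$ solutions. Any two of them differ by a cycle, meaning a set of links with even degrees.

Call a cycle *short* if its diameter is at most $5R$. A cycle which is homologically trivial mod 2 is a sum of short cycles. To see this, fill it with a finely triangulated 2-chain and send the vertices to their markers. The triangles become short cycles, and each original link differs from its shadow by a short cycle. If the cycle lies in a ball, only short cycles within $R$ of that ball are needed.

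Draw straight segments along the links with $\sigma_e=1$, and from each marker to the sites of its core and cell. By R4, the boundary of this chain mod 2 is the set of all non-defect sites, whatever $X$ and $\sigma$ may be. The chains thus fall into $2^d$ homology classes, or *sectors*. A change confined to a ball preserves the sector. For each $X$ every sector occurs, and short cycles connect all the solutions $\sigma$ in a sector.

Now extend the dynamics. After the birth or death of $m$, choose afresh the bits on all links with both ends within $4R$ of $m$, uniformly among the choices obeying R4. Such a choice exists. The move disturbs R4 only at an even number of markers within $3R$ of $m$, and these can be joined in pairs by shadows of straight segments.

The number $\mathcal N_m(X)$ of choices does not depend on the exterior bits. The ratio $\mathcal N(X)/\mathcal N_m(X)$ counts the admissible exterior assignments, which we have just seen to be the same for $X$ and $X+m$. This is precisely detailed balance for the local Gibbs weight
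$$\mu(\omega)\propto z^{|X|}/\mathcal N(X)\propto(2z)^{|X|}\,2^{-\#{\rm links}}.\tag{4}$$

Identify a function $f$ with the state $\sum_\omega f(\omega)\sqrt{\mu(\omega)}\,|\omega\rangle$. Let $h_m$ be minus the generator of the moves of $m$. For each possible short cycle $\alpha$, let $h_\alpha=(1-{\rm flip}_\alpha)/2$, where the flip does nothing unless all the markers of $\alpha$ are present. All these operators are positive and local.

The $h_\alpha$ are commuting projectors. Their common kernel consists of the functions of $X$ and the sector. On this kernel $\sum_m h_m$ acts as it does for the gas, and on the orthogonal complement $\sum_\alpha h_\alpha\ge1$. Hence *$\sum h_m+\sum h_\alpha$ has one zero mode in each sector, and a gap of at least $1/2$.*

## IV. The Hamiltonian and spin-charge separation

All operators in this section are built from on-site spins and densities, so no fermion signs arise. They are real and spin rotation invariant, and therefore invariant under time reversal.

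The main task is to charge a finite energy for leaving $\mathcal V$, although the tests do not commute. Consider a thought experiment. Measure all the $n_x$, and then perform every test. A fixed number $\chi$ of rounds suffices, with the tests in each round having disjoint supports. Let $M_\xi$ be the product of projectors corresponding to the record of outcomes $\xi$, so that $\sum_\xi M_\xi^\dagger M_\xi=1$.

Suppose that within $\ell$ of $x$ the record obeys R1–R4 and its registers are consistent. Then let $\beta_x(\xi)$ be the projector on the block that the record prescribes at $x$. (For a defect, this just fixes the occupation.) Otherwise put $\beta_x(\xi)=0$. For a given record these projectors commute, since blocks coincide or are disjoint. Define
$$F_x=1-\sum_\xi M_\xi^\dagger\beta_x(\xi)M_\xi,\qquad \nu_x=\sum_{\xi\text{ lists a spinon at }x}M_\xi^\dagger M_\xi .$$

Both operators are positive. Both have finite range, because summing over the outcomes of tests outside a backward light cone of $\chi$ rounds gives the identity. By Eq. (2), $F_x$ annihilates $\mathcal V$, and on $\mathcal V$ the operator $\nu_x$ counts the spinon at $x$. Moreover,
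$$\sum_xF_x\ge1-G,\qquad G=\sum_\xi M_\xi^\dagger\Big(\prod_x\beta_x(\xi)\Big)M_\xi.\tag{5}$$
The product of the $\beta_x$ has its range in $\mathcal V$, and every $M_\xi^\dagger$ preserves $\mathcal V$. So $G$ vanishes on $\mathcal V^\perp$, where consequently $\sum_xF_x\ge1$.

The schedule of the tests breaks the lattice symmetry, but $F_x$ and $\nu_x$ depend only on the schedule in a fixed ball about $x$. Let $\tilde F_x$ be the sum of $F_x$, and $\tilde\nu_x$ the average of $\nu_x$, over all schedules in that ball. These are symmetric, act on $\mathcal V$ as before, and satisfy $\tilde F_x\ge F_x$ and $\tilde\nu_x\ge c\,\nu_x$.

It remains to write each term $h$ of Sec. III as an operator on electrons. The local matrix $h^{1/2}$ is a real combination of replacements $p\to p'$ of one local pattern of data by another. Take the patterns to include an unchanged margin of width $\ell$. The blocks that change cover the same sites before and after. Represent the replacement by
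$$\Pi_{p'}^\dagger\,|\text{new blocks}\rangle\langle\text{old blocks}|\,\Pi_p ,$$
where $\Pi_p$ is a product of tests, complements of tests and occupation projectors that reads the pattern $p$. By Eq. (2), this operator and its adjoint preserve $\mathcal V$ and act there as intended.

Let $Q$ be the resulting representative of $h^{1/2}$. Then $\hat h=Q^\dagger Q$ is positive and local, preserves $\mathcal V$, and equals $h$ on it. To keep the symmetry, make this choice for one term in each space group orbit, average over its stabilizer, and transport it to the others.

The Hamiltonian is
$$H=\sum_x\Big[\tilde F_x+\Delta\,\tilde\nu_x+U(n_x-1)^2\Big]+\sum_m\hat h_m+\sum_\alpha\hat h_\alpha .\tag{6}$$
Every term is positive and preserves $\mathcal V$. On $\mathcal V^\perp$ we have $H\ge1$. On $\mathcal V$ the defects are conserved, and summing R4 over markers forces $|D|\equiv N \pmod 2$. For each $D$, the Hamiltonian is $\Delta N_s+UN_c$ plus the operator of Sec. III. This proves part a).

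## V. Topological order

From now on $N$ is even. Let $\Omega$ be the set of configurations without defects, and $\mathcal V_0$ their span. Let $B(n)$ be the ball of radius $n$ about a site $x$, and $H_{B(n)}$ the sum of the terms of Eq. (6) supported in it. Radii satisfy $n_0\le n\le cL$, with $n_0$ large and $c$ small. Constants do not depend on $n$.

### A. Cutting and gluing

*Defect-free data that obey the rules in $B(n+2\ell)$ can be joined to any $\omega'\in\Omega$.* That is, some member of $\Omega$ agrees with these data in $B(n)$ and with $\omega'$ outside $B(n+\ell)$.

To construct it, keep the first set of markers out to radius $n+40R$, and the second beyond $n+50R$. Add markers between the radii $n+35R$ and $n+55R$ until no more fit. Then R2 holds by the estimate on births. Keep the old bits, and put zero on new links. Now R4 fails only at an even number of markers between the radii $n+30R$ and $n+60R$. This shell is connected because $d\ge2$, so the failures can be removed in pairs by flipping bits along shadows of curves in it.

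Call the data in $B(n)$ the *filling* $\iota$, and the data in the surrounding shell of thickness $\ell$ the *ring* $\eta$. Given the ring, the filling and the exterior can be chosen independently, and they are independent under $\mu$. The blocks that meet $B(n+\ell/2)$ cover a set of sites which depends only on $\eta$. On these sites the fillings give orthonormal states $|\iota\rangle$. Let $\mathcal F_\eta$ be their span, and put
$$|\Psi_\eta\rangle=\sum_\iota\sqrt{\mu(\iota|\eta)}\,|\iota\rangle .$$

Let $v_n$ project on the span of all patches of members of $\Omega$ on $B(n+2\ell)$. By Eq. (2), this span is an orthogonal sum $\bigoplus_\eta\mathcal F_\eta\otimes\mathcal X_\eta$, where $\mathcal X_\eta$ is a space of states of the remaining sites. Let $e_n$ project on the subspace $\bigoplus_\eta\Psi_\eta\otimes\mathcal X_\eta$. Both projectors are supported in $B(n+3\ell)$. On $\mathcal V_0$, $e_n$ is the conditional expectation that averages over the filling. Also $P\le e_{6n}\le e_n$.

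An operator $A$ supported in $B(n-\ell)$ commutes with the tests in the ring. It therefore has no matrix elements between different $\eta$, and for each $\eta$ it acts on the first factor only. (Hopping causes no difficulty, since $A$ reduces to a spin operator between singly occupied states.) In particular, for Hermitian $A$,
$$\langle A\rangle\ge0\text{ on }\mathcal V_0\quad\Longrightarrow\quad v_nAv_n\ge0.\tag{7}$$

### B. Loss of memory

Define a Markov operator $T_n$ on $\Omega$ as follows. Run the births and deaths in $B(4n)$ for a time $\kappa n$. Then flip each short cycle in $B(4n)$ independently with probability $1/2$. This operator preserves $\mu$. For small $\kappa$, and for $\omega,\omega'$ differing only in $B(n)$,
$$\|T_n(\omega,\cdot)-T_n(\omega',\cdot)\|_{\rm TV}\le Ce^{-cn}.\tag{8}$$

To prove this, use the same clocks and random choices for all copies. A disagreement can travel a distance $n/8$ only along a time-ordered chain of $j\ge cn$ nearby clock rings. The expected number of such chains of length $j$ is at most $Cn^d(C\kappa n)^j/j!$, which is exponentially small when $\kappa$ is small.

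Barring this event, the two copies agree outside $B(2n)$. In $B(3n)$ each also agrees with the dynamics in which all clocks on the torus run. For that dynamics, Eq. (3) shows that the two marker sets coincide, except with probability $Cn^de^{-\kappa n/2}$. The two copies then differ only by a cycle in $B(2n)$. This is a sum of short cycles in $B(3n)$, so after the random flips the two distributions are identical. This proves Eq. (8).

Now take two rings $\eta,\eta'$ at radius $n$. By gluing, extend them to configurations which agree outside $B(2n)$, and draw the fillings from $\mu(\cdot|\eta)$ and $\mu(\cdot|\eta')$. Applying $T_{2n}$ makes the two distributions exponentially close. On the other hand, by the bound on propagation, its effect on $B(n/2)$ is exponentially close to that of the moves inside $B(n-\ell)$ alone. Those moves preserve each conditional distribution. Hence the marginals of $\mu(\cdot|\eta)$ and $\mu(\cdot|\eta')$ on $B(n/2)$ differ by at most $Ce^{-cn}$.

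For $A$ supported in $B(n/8)$, insert a second ring $\zeta$ at radius $n/4$:
$$\langle\Psi_\eta|A|\Psi_\eta\rangle=\sum_\zeta\mu(\zeta|\eta)\,\langle\Psi_\zeta|A|\Psi_\zeta\rangle .$$
These numbers are thus independent of $\eta$ to within $Ce^{-cn}\|A\|$, and $\bar A$ is an average of them. It follows that
$$\|e_nAe_n-\bar A\,e_n\|\le Ce^{-cn}\|A\|.\tag{9}$$

Taking $n$ of order $L$ shows that the ground states are locally indistinguishable. If $A'$ is supported outside $B(2n)$, then $PAA'P=Pe_nAe_nA'P$, so Eq. (9) also gives the exponential decay of correlations. Finally, $\bar A$ respects every symmetry because $P$ does. This proves part b).

## VI. Hopping and other perturbations

The stability theorem of Michalakis and Zwolak [19] assumes a gap for regions with open boundaries, which I have not shown. The following estimate takes its place. Sums over growing length scales play a related role in Ref. [7].

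### A. The energy cost of a local disturbance

First,
$$1-v_n\le C\,H_{B(2n)}.\tag{10}$$
To see this, define $G$ as in Eq. (5), but with the product restricted to $B(3n/2)$ and the sum restricted to records with no defects there. Then $0\le G\le1$, and $1-G$ is bounded by the sum of $F_x+\nu_x+(n_x-1)^2$ over that ball.

By gluing, the range of the product of the $\beta_x$ consists of patches on $B(3n/2-3\ell)$ of a member of $\Omega$. A round of tests maps a patch to a patch on a ball whose radius is smaller by $\ell$, since the tests well inside act as numbers. There are only $\chi$ rounds, so the range of $G$ lies in that of $v_n$. Thus $G\le v_n$, which gives Eq. (10).

Next work in $\mathcal V_0=L^2(\mu)$, and write $\bar e_n=1-e_n$. By Eq. (8), $\bar e_nT_n$ has norm at most $Ce^{-cn}$ on $L^\infty$. Its norm on $L^1$ is at most 2. By Riesz-Thorin interpolation, its norm on $L^2$ is exponentially small. It also annihilates the range of $e_{6n}$.

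The inequality $(1-e^{-t})^2\le t$, together with the commutativity of the $h_\alpha$, gives $\|(1-T_n)f\|^2\le Cn\langle f|H_{B(6n)}|f\rangle$. Writing $\bar e_nf=\bar e_n(1-T_n)f+\bar e_nT_n\bar e_{6n}f$, we obtain
$$\bar e_n\le Cn\,H_{B(6n)}+Ce^{-cn}\,\bar e_{6n}\qquad\text{on }\mathcal V_0 .$$

By Eq. (7), this also holds on the range of $v_{8n}$. Split an arbitrary state into its components along $v_{8n}$ and $1-v_{8n}$. Bound the cross terms by the Schwarz inequality, and use Eq. (10) and $\|H_{B(6n)}\|\le Cn^d$. The result, valid on the whole Fock space, is
$$\bar e_n\le Cn^{d+1}H_{B(16n)}+Ce^{-cn}\,\bar e_{6n}.\tag{11}$$

Let $n_j=6^jn_0$, and let $n_J$ be the largest of these radii that is allowed. Write $e_x^{(j)}$ for $e_{n_j}$ centered at $x$, with $e_x^{(-1)}=1$ and $e_x^{(J+1)}=P$. Then
$$\sum_x\big(1-e_x^{(j)}\big)\le Cn_j^{2d+1}H,\qquad 0\le j\le J+1.\tag{12}$$
For $j\ge J$ this follows from $1-P\le H/\gamma$ and $N\le Cn_J^d$. For smaller $j$ it follows by downward induction from Eq. (11) summed over $x$, once $n_0$ is so large that $6^{2d+1}Ce^{-cn_0}\le1/2$.

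### B. The gap survives

Let $\varepsilon(n)$ stand for functions, independent of $L$, that decay faster than any power. I quote the following result on quasi-adiabatic continuation. It is the first step of the proofs in Ref. [19], and rests on the locality estimates of Ref. [20], which include fermions.

> Suppose that the lowest $2^d$ levels of $H+\lambda'\Phi$ are separated from the rest by at least $\gamma/2$ for all $\lambda'$ between 0 and $\lambda$, where $|\lambda|\le1$. Then there is a unitary $\mathcal U$, generated by a quasi-local interaction, which carries $P$ to the projector on these levels, and
> $$\mathcal U^\dagger(H+\lambda\Phi)\,\mathcal U=H+\sum_xY_x+{\rm const}.$$
> Each $Y_x$ is Hermitian, commutes with $P$, has norm at most $C|\lambda|$, and is within $\varepsilon(n)$ of an operator supported in the ball of radius $n$ about $x$.

Adjust the constant so that $\bar Y_x=0$. Equation (9) gives $\|Y_xP\|=\|PY_xP\|\le\varepsilon(L)$. Applying Eq. (9) to $Y_x^2$ then gives $\|Y_xe_n\|\le\varepsilon(n)$.

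Decompose a state $\psi$ orthogonal to the ground states as $\sum_j\psi_j$, with $\psi_j=(e_x^{(j-1)}-e_x^{(j)})\psi$. Then $\|Y_x\psi_j\|\le f_j\|\psi_j\|$, where $f_j=\min\{C|\lambda|,\varepsilon(n_j)\}$. Therefore
$$|\langle\psi|Y_x|\psi\rangle|\le\sum_{i,j}\min(f_i,f_j)\|\psi_i\|\,\|\psi_j\|\le\Big(\sum_i\sqrt{f_i}\Big)\sum_j\sqrt{f_j}\,\langle\psi|1-e_x^{(j)}|\psi\rangle .$$
Summing over $x$ and using Eq. (12),
$$\Big|\sum_x\langle\psi|Y_x|\psi\rangle\Big|\le\delta(\lambda)\,\langle\psi|H|\psi\rangle .\tag{13}$$
By dominated convergence, $\delta(\lambda)\to0$ as $\lambda\to0$, uniformly in $L$.

The lowest $2^d$ levels are thus within $N\varepsilon(L)$ of the constant, and all others lie above it by at least $(1-\delta)\gamma$. If $\delta\le1/4$ and $L$ is large, a gap of $\gamma/2$ along the path implies a gap of $2\gamma/3$. By continuity in $\lambda$, the gap can never fall to $\gamma/2$. Since $\mathcal U$ takes local operators to quasi-local ones, the new ground states are still locally indistinguishable and have no long range order.

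### C. Spin and charge stay separated

Let $\varphi$ be one of the eigenstates of part a), and consider the dressed state $\mathcal U\varphi$. If $B(2n)$ contains no defect, then $e_n\varphi=\varphi$, by gluing and the local form of Eq. (4). So $|\langle\varphi|Y_x|\varphi\rangle|$ is at most $C|\lambda|$, and it falls faster than any power of the distance from $x$ to the defects. The mean excitation energy of $\mathcal U\varphi$ therefore differs from Eq. (1) by at most $\delta'(\lambda)|D|+\varepsilon(L)$, *wherever the defects are placed*. Here $\delta'(\lambda)\to0$ as $\lambda\to0$.

If $\Phi$ conserves charge and spin, the terms that generate $\mathcal U$ can be chosen to do so as well. Let $\mathcal Q$ be the charge, or a component of the spin, in a ball of radius $n$ about a defect, with no other defect within $3n$. Then $\mathcal U^\dagger\mathcal Q\,\mathcal U-\mathcal Q$ is a sum of quasi-local terms concentrated at the surface of the ball. By Eq. (9), its expectation values in $\varphi$ and in a ground state agree to within $\varepsilon(n)$.

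The excess charge and spin around the defect are thus the same as at $\lambda=0$. A spinon is neutral with spin 1/2, while holons and doublons are spinless with charge $\pm e$. This proves part c).

## VII. How simple can such a model be?

The Hamiltonian of Eq. (6) is very far from simple. Its range, though finite, is enormous, and its terms couple many spins. The gap is tiny compared with the largest couplings, and so is the amount of hopping that the proof allows. Nothing here decides whether a Heisenberg or Hubbard model with only two-body interactions has such a phase. Nor have I classified all the superselection sectors, as Xu [7] has done for dimers.

What the theorem does settle is the point of principle raised in Ref. [3], with electrons in place of dimers. One orbital per site, at half filling and with no symmetry broken, supports a stable gapped phase with spin-charge separation on every lattice in more than one dimension.

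## References

1. P. W. Anderson, Mater. Res. Bull. **8**, 153 (1973).
2. S. A. Kivelson, D. S. Rokhsar and J. P. Sethna, Phys. Rev. B **35**, 8865 (1987).
3. S. A. Kivelson, "Electron Fractionalization," arXiv:cond-mat/0106126.
4. R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **86**, 1881 (2001).
5. D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).
6. G. Misguich, D. Serban and V. Pasquier, Phys. Rev. Lett. **89**, 137202 (2002).
7. Y. Xu, arXiv:2612.02204.
8. K. S. Raman, R. Moessner and S. L. Sondhi, Phys. Rev. B **72**, 064413 (2005).
9. A. Seidel, Phys. Rev. B **80**, 165131 (2009); J. Cano and P. Fendley, Phys. Rev. Lett. **105**, 067205 (2010); N. Schuch, D. Poilblanc, J. I. Cirac and D. Pérez-García, Phys. Rev. B **86**, 115108 (2012); Z. Zhou, J. Wildeboer and A. Seidel, arXiv:1310.8000.
10. F. Wang, Phys. Rev. B **81**, 184416 (2010); H. Yao and D.-H. Lee, Phys. Rev. Lett. **107**, 087205 (2011).
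11. D. Ben-Zion, D. Das and J. McGreevy, arXiv:1511.01539; see also Appendix B of arXiv:2209.09853.
12. C. Glittum *et al.*, arXiv:2408.03372.
13. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961); M. Oshikawa, Phys. Rev. Lett. **84**, 1535 (2000); M. B. Hastings, Phys. Rev. B **69**, 104431 (2004).
14. D. J. Klein, J. Phys. A **15**, 661 (1982).
15. R. Moessner, S. L. Sondhi and E. Fradkin, Phys. Rev. B **65**, 024504 (2001); A. Yu. Kitaev, Ann. Phys. **303**, 2 (2003).
16. C. L. Henley, J. Phys.: Condens. Matter **16**, S891 (2004).
17. R. Bubley and M. Dyer, Proc. 38th IEEE Symposium on Foundations of Computer Science, 223 (1997).
18. W. Krieger, Ergodic Theory Dynam. Systems **2**, 195 (1982).
19. S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011); S. Michalakis and J. P. Zwolak, Commun. Math. Phys. **322**, 277 (2013), arXiv:1109.1588, Secs. III and V.
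20. S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012); B. Nachtergaele, R. Sims and A. Young, arXiv:1705.08553 and arXiv:1810.02428.
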